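\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FQ}{\mathbb{F}_q}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\title{Oesterl\'e's conjecture and the $\fp$-adic periods of\\ Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be a prime number and $S$ the set of supersingular $j$-invariants in
characteristic $p$. Over the unramified quadratic extension of $\QQ_p$ the
modular curve $X_0(p)$ is a Mumford curve. Its Jacobian is therefore described
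by a multiplicative pairing on the group $\ZZ[S]^0$ of divisors of degree zero,
the pairing of \textit{$p$-adic periods} \cite{md}. With the help of the two
cusps one extends it to a pairing $\langle\ ,\ \rangle$ on $\ZZ[S]$.

The valuations of the periods depend only on the automorphism groups of the
supersingular curves. Their unit parts lie deeper: they give the
$\mathcal{L}$-invariants of the newforms of weight $2$ and level $p$.
Oesterl\'e conjectured a formula for the periods modulo principal units. For
$p\equiv1$ mod $12$ it reads
$$
\langle s,s'\rangle\equiv(s-s')^{p+1}\quad(s\neq s'),\qquad
\langle s,s\rangle\equiv p\prod_{r\neq s}(s-r)^{-(p+1)}.
$$
De Shalit \cite{ds} established the conjecture, for some $p$ only up to a sign
on the diagonal. Betina and Lecouturier \cite{bl} treat a variant with an
auxiliary structure of level $2$. These results give the leading digit of each
period.

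\medskip
We now turn to $A=\FQ[T]$ and a monic prime $\fp$ of degree $d$, and put
$Q=q^d$. By Gekeler's description of its reduction \cite{ge2}, the Drinfeld
modular curve $X_0(\fp)$ is again a Mumford curve at $\fp$, with a period
pairing on the set $S$ of supersingular $j$-invariants. The valuation of
$\langle s,s'\rangle$ is $0$ for $s\neq s'$ and $w_s$ for $s=s'$, where
$w_0=q+1$ and $w_s=1$ otherwise. At the place $\infty$ the periods are given
by the explicit theta functions of Gekeler and Reversat \cite{gr}. At $\fp$
the uniformising group is not given in advance, and to our knowledge even the
counterpart of Oesterl\'e's conjecture has not been proved.

\bigskip
We prove this counterpart, including the sign, and we obtain it from a formula
for the periods themselves and not just for their leading digits. The formula
involves the zeros of the Eisenstein series of weight $q^l-1$. These are the
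polynomials
$$
g_0=1,\qquad g_1=u,\qquad
g_l=u^{q^{l-1}}g_{l-1}+(T-T^{q^{l-1}})g_{l-2}.
$$
Write $g_{2dn}$ as a polynomial $\gamma_n$ in $j=u^{q+1}$. All its roots have
supersingular reduction at $\fp$. Let $\gamma_{n,s}$ be the monic factor whose
roots reduce to $s$. Our main result (theorem \ref{main}) is the equality
$$
\langle s,s'\rangle=\lim_{n\to\infty}
\left(\frac{\gamma_{n+1,s}(s')}{\gamma_{n,s}(s')}\right)^{w_s}
\qquad\text{for all }s,s'\in S.
$$
Modulo principal units it becomes (corollary \ref{oest})
$$
\langle s,s'\rangle\equiv(s-s')^{Q+1}\quad(s\neq s'),\qquad
\langle s,s\rangle\equiv\fp^{w_s}\prod_{r\neq s}(s-r)^{-(Q+1)w_s/w_r}.
$$

The proof takes place on the supersingular annuli of the modular curve, which
we describe in section 1.2. In section 2.1 we show that $\fp$-isogenies carry
the zeros of $g_{l+d}$ very nearly to those of $g_l$. On the other hand, a
theta function has constant norm under both degeneracy maps. Hence the product
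of its values over the zeros of $g_{2dn}$ is asymptotically multiplied by a
period when $n$ increases by one. The estimate of section 2.2 allows us to
replace the theta function by its reduction, which is known. The outcome is a
local formula (theorem \ref{local}), and it applies at every level. The last
section uses it to express a power of the Tate period at $\fp$ of an elliptic
curve of conductor $\fp\nn\infty$.

Several ingredients have classical models. The extension of the pairing by
means of the cusps follows \cite{ds}, and the contraction of section 2.2 is a
version of that for Coleman's norm operator \cite{co}. The limit functions of
section 2.1 are the period functions of Gross and Hopkins \cite{gh}, and
quotients of consecutive polynomials of Hasse type go back to Dwork \cite{dw}.
The zeros of the $g_l$ were studied by Cornelissen \cite{cor}. We treat only
the base ring $\FQ[T]$.

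\section*{Notations}

Let $A=\FQ[T]$ and $F=\FQ(T)$. We fix a monic irreducible $\fp\in A$ of degree
$d$ and write
\begin{itemize}
\item $Q=q^d$ and $N_m=(Q^m-1)/(Q-1)$, so that $N_{m+1}=QN_m+1$,
\item $K$ for the unramified quadratic extension of the completion $F_\fp$,
and $\OO$ for its ring of integers,
\item $k$ for the subfield of $K$ with $Q^2$ elements, which we identify with
the residue field, so that $\OO=k[[\fp]]$,
\item $\CC$ for the completion of an algebraic closure of $K$, with ring of
integers $\OO_\CC$ and valuation $v$ such that $v(\fp)=1$.
\end{itemize}
For sequences in $\CC^\times$, the notation $x_m\sim y_m$ means
$x_m/y_m\to1$. Zeros of functions are always counted with multiplicities.

Let $\tau(x)=x^q$. We denote by $\varphi^u$ the Drinfeld module of rank $2$
with
$$
\varphi^u_T=T+u\tau+\tau^2.
$$
Its $j$-invariant is $u^{q+1}$, and $\varphi^u_\fp$ is monic of degree $2d$ in
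$\tau$.

\section{Preliminaries}

\subsection{Eisenstein series}

The logarithm of $\varphi^u$ is the unique series
$\log^u=\sum_{l\geq0}\beta_l(u)\tau^l$ with $\beta_0=1$ and
$\log^u\circ\varphi^u_a=a\log^u$ for all $a\in A$. We put
$$
L_l=\prod_{i=1}^l(T-T^{q^i}),\qquad g_l=L_l\beta_l,\qquad G_m=g_{dm}.
$$
Taking $a=T$, one finds the recursion of the introduction. Thus $g_l\in A[u]$
is the normalised Eisenstein series of weight $q^l-1$ of \cite[\S6]{ge3},
evaluated at $\varphi^u$. It is monic of degree $(q^l-1)/(q-1)$, and for even
$l$ it is a polynomial in $u^{q+1}$.

Since $T\equiv T^{Q^m}$ mod $\fp$, the recursion gives
$g_{dm+i}\equiv g_{dm}\,g_i^{Q^m}$, and hence
\begin{equation}\label{hasse}
G_m\equiv G_1^{N_m}\mod\fp.
\end{equation}
The reduction of $G_1$ is the Hasse invariant. Its roots are simple, and they
are the $\sigma$ for which $\varphi^\sigma$ has supersingular reduction, i.e.\
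$\varphi^\sigma_\fp\equiv\tau^{2d}$ mod $\fp$ (\cite[\S5]{ge1},
\cite[\S\S11--12]{ge3}). Let $\Sigma$ be the set of these roots. For
$\sigma\in\Sigma$ the element $\tau^{2d}$ commutes with the reduction of
$\varphi^\sigma_T$, so $\sigma\in k$. The set $\Sigma$ is stable under the
involution $\sigma\mapsto\sigma^Q$, and it contains $0$ exactly when $d$ is
odd. By (\ref{hasse}), the polynomial $G_m$ has $N_m$ zeros in each of the
discs
$$
D_\sigma=\{u\in\CC: v(u-\sigma)>0\},\qquad\sigma\in\Sigma.
$$

\subsection{The supersingular annuli}

For $\sigma\in\Sigma$ let $\An_\sigma$ be the rigid analytic curve of pairs
$e=(u,f)$, where $u\in D_\sigma$ and
$$
f=f_0+f_1\tau+\dots+f_{d-1}\tau^{d-1}+\tau^d
$$
has as kernel a submodule of $\varphi^u$ isomorphic to $A/\fp$. As $f$ is
monic, it is an isogeny $\varphi^u\to\varphi^{u'}$ with $u'\in D_{\sigma^Q}$.
Its dual $\hat f$, defined by $\hat f\circ f=\varphi^u_\fp$, is also monic.
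Regarding $e$ as an edge of the isogeny graph, we write
$$
o(e)=u,\qquad t(e)=u',\qquad \overline e=(u',\hat f)\in\An_{\sigma^Q}.
$$
The map $o:\An_\sigma\to D_\sigma$ is finite \'etale of degree $Q+1$.

Let $\nn\in A$ be prime to $\fp$, and put $Y=X_0(\nn)$ and $X=X_0(\fp\nn)$,
considered over $K$. Let $\pi:X\to Y$ be the map which forgets the level
structure at $\fp$, and $\iota$ the Atkin--Lehner involution of $X$ at $\fp$.
We need the analogue of the theorem of Deligne and Rapoport; see
\cite{dr} and \cite[\S5]{ge2}.

\begin{Thm}[Drinfeld, Gekeler]\label{model}
\begin{enumerate}
\item[(i)] The curve $Y$ has good reduction $\overline Y$. The curve $X$ has a
semistable model whose special fibre consists of two copies of $\overline Y$,
crossing at the set $S\subset\overline Y(k)$ of supersingular points. The map
$\pi$ induces the identity on the first copy and the Frobenius of degree $Q$
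on the second, and $\iota$ interchanges the two copies.
\item[(ii)] The curve $\An_\sigma$ is the generic fibre of the deformation
space of the supersingular isogeny $\tau^d$. The ring of this space is
$\OO[[U,V]]/(UV-\fp)$. On the branch $V=0$ one has $f=\tau^d$, and $u-\sigma$
is a uniformiser. On the branch $U=0$ one has $\hat f=\tau^d$, and
$u'-\sigma^Q$ is a uniformiser.
\end{enumerate}
\end{Thm}

Let $W_\infty$ and $W_0$ be the open subspaces of $X$ which reduce to the
first and to the second copy. They form an admissible covering, and
$W_\infty\cap W_0$ is a disjoint union of open annuli $A_s$, $s\in S$. If $s$
is given by the reduction of $\varphi^\sigma$ and a level structure at $\nn$,
this level structure lifts uniquely over $D_\sigma$. In this way the residue
disc of $s$ in $Y$ and its preimage $A_s$ become the quotients of $D_\sigma$
and $\An_\sigma$ by the group $\mathrm{Aut}(s)/\FQ^\times$. We denote its
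order by $w_s$.

By (ii), $\An_\sigma$ is an annulus. We put
$$
\nu(e)=v(U(e))\in(0,1),\qquad
\An_\sigma(\rho)=\{e\in\An_\sigma:\nu(e)\leq\rho\}.
$$

\begin{Lemma}\label{annulus}
\begin{enumerate}
\item[(i)] $\nu(\overline e)=1-\nu(e)$.
\item[(ii)] The elements $f_0,\dots,f_{d-1}$ and $t(e)-o(e)^Q$ have valuation
at least $1-\nu(e)$.
\item[(iii)] Let $v(u-\sigma)=\rho<\frac12$. Among the $e$ with $o(e)=u$, one
has $\nu(e)=\rho$ and the other $Q$ have $\nu(e)=1-\rho/Q$. The map $o$
identifies $\An_\sigma(\rho)$ with the annulus $0<v(u-\sigma)\leq\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $e\mapsto\overline e$ interchanges the two branches, which gives (i).
The functions in (ii) vanish on the branch $V=0$, so they are divisible by
$V$. On the branch $U=0$ we have $u=u'^Q$. Therefore
$$
u-\sigma=aU+bV^Q+c\,\fp
$$
with $a,b,c$ in the deformation ring and $a,b$ units. This implies (iii).
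\end{proof}

\subsection{Products over zeros}

We use Rouch\'e's theorem in a form which is uniform in the number of zeros.

\begin{Lemma}\label{rouche}
Let $H,H'$ be analytic functions on a closed annulus $B$ and let
$0<\delta<1$. Suppose that on the two boundary circles $H$ has no zero and
$|H'-H|\leq\delta|H|$. Then $H$ and $H'$ have the same number of zeros, and
for every unit $h$ on $B$,
$$
\Big|\prod_{H'(e)=0}h(e)\Big/\prod_{H(e)=0}h(e)-1\Big|\leq\delta.
$$
\end{Lemma}

\begin{proof}
Choose $r\in|\CC^\times|$ with $1<r<1/\delta$, and let $\Delta$ be the disc
$|y|\leq r$. Let $Z\subset B\times\Delta$ be the zero locus of $H+y(H'-H)$.
The inequality $r|H'-H|<|H|$ holds on a strict neighbourhood of the boundary
circles, so $Z$ is closed in $\PP^1\times\Delta$. It is a hypersurface with
finite fibres over $\Delta$, hence finite and flat over $\Delta$. The norm of
$h$ from $Z$ to $\Delta$ is a unit. It thus has the form
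$c(1+\sum_{i\geq1}a_iy^i)$ with $|a_i|<r^{-i}$. The two products are its
values at $y=1$ and $y=0$, and we let $r$ tend to $1/\delta$.
\end{proof}

\section{Zeros of Eisenstein series in a supersingular disc}

\subsection{The effect of an isogeny}

\begin{Lemma}\label{feq}
For $e=(u,f)\in\An_\sigma$ and $m\geq0$,
\begin{eqnarray}
v\big(f_0\,G_{m+1}(o(e))-\fp\,G_m(t(e))\big)&\geq&(1-\nu(e))\,Q^m,\label{one}\\
v\big(\fp\,G_{m+2}(u)-\fp^2G_m(u)\big)&\geq&\min(1,v(u-\sigma))\,Q^m.\label{two}
\end{eqnarray}
\end{Lemma}

\begin{proof}
More generally, let $f=\sum_{i\leq r}f_i\tau^i$ be a monic isogeny
$\varphi^u\to\varphi^{u'}$ with $r=d$ or $r=2d$. Suppose that $u,u'\in\OO_\CC$
and $v(f_i)\geq c$ for $i<r$, where $0<c\leq1$. By the uniqueness of the
logarithm, $\log^{u'}\circ f=f_0\log^u$. The coefficient of $\tau^{l+r}$ gives
$$
f_0\beta_{l+r}(u)=\beta_l(u')+\sum_{i<r}\beta_{l+r-i}(u')f_i^{q^{l+r-i}}.
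$$
We multiply by $L_{l+r}$. The polynomials $L_{l+r}\beta_{l+r-i}$ have integral
coefficients, so
$$
v\big(f_0\,g_{l+r}(u)-(L_{l+r}/L_l)\,g_l(u')\big)\geq c\,q^l.
$$
Let $\zeta\in k$ be the root of $\fp$ congruent to $T$. Then
$T^{q^i}\equiv\zeta^{q^i}$ mod $\fp^{q^i}$, and the product of the
$T-\zeta^{q^i}$ over $d$ consecutive values of $i$ equals $\fp$. Hence
$L_{l+r}/L_l\equiv\fp^{r/d}$ mod $\fp^{q^l}$.

Take $l=dm$. For $r=d$ we obtain (\ref{one}) from lemma \ref{annulus}(ii). For
$f=\varphi^u_\fp$ we obtain (\ref{two}), because all coefficients of
$\varphi^u_\fp$ but the last lie in the ideal $(\fp,u-\sigma)$ of $\OO[u]$.
\end{proof}

\begin{Lemma}\label{limit}
The limits
$$
\Lambda_0=\lim_n\fp^{-n}G_{2n},\qquad\Lambda_1=\lim_n\fp^{-n}G_{2n+1}
$$
exist uniformly on the closed subdiscs of $D_\sigma$, and neither vanishes
identically. Moreover $v(G_{2n}(\sigma))=n$ for all $n$, so that
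$\Lambda_0(\sigma)\neq0$.
\end{Lemma}

\begin{proof}
The convergence follows from (\ref{two}). Write
$\varphi^\sigma_\fp=\fp+\sum_{0<i<2d}c_i\tau^i+\tau^{2d}$, with
$c_i\in\fp\OO$. For $l>0$ the numbers $\beta_l=\beta_l(\sigma)$ satisfy
$$
(\fp-\fp^{q^l})\beta_l=\beta_{l-2d}+\sum_{0<i<2d}c_i^{q^{l-i}}\beta_{l-i},
$$
where terms with a negative index are omitted. By induction,
$v(\beta_l)\geq-\lfloor l/2d\rfloor$. For $l=2dn$ every term of the sum has
valuation at least $2-n$, and a second induction gives $v(\beta_{2dn})=-n$.
As $v(L_{2dn})=2n$, we get $v(G_{2n}(\sigma))=n$.

Finally, (\ref{one}) yields $f_0\Lambda_0(o(e))=\Lambda_1(t(e))$ in the limit.
Here $f_0\neq0$, since $\hat f_0f_0=\fp$. Thus $\Lambda_1$ is not identically
zero on any of the discs.
\end{proof}

We call a rational number $\rho\in(0,1)$ \textit{admissible} if
$\Lambda_0\circ o$ and $\Lambda_1\circ o$ have no zero with
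$\nu\in\{\rho,1-\rho\}$ on any of the annuli $\An_\sigma$. By lemma
\ref{limit}, a closed subinterval of $(0,1)$ contains only finitely many
rational numbers which are not admissible.

\begin{Prop}\label{transport}
Let $\rho$ be admissible. For large $m$ the functions $G_{m+1}\circ o$ and
$G_m\circ t$ have the same number of zeros on $\An_\sigma(\rho)$, none of them
on the circle $\nu=\rho$. For every unit $h$ on $\An_\sigma(\rho)$,
$$
\prod_{\substack{G_{m+1}(o(e))=0\\ \nu(e)<\rho}}h(e)\ \sim
\prod_{\substack{G_m(t(e))=0\\ \nu(e)<\rho}}h(e)
\qquad(m\to\infty).
$$
\end{Prop}

\begin{proof}
Put $H=G_m\circ t$ and $H'=\fp^{-1}f_0\cdot(G_{m+1}\circ o)$. The function
$f_0$ is a unit, and by (\ref{one}) we have
$$
v(H'-H)\geq(1-\rho)Q^m-1\qquad\text{on }\An_\sigma(\rho).
$$
On the circle $\nu=\rho$, lemma \ref{limit} and the admissibility of $\rho$
show that $H$ has no zero for large $m$, and that $v(H)=m/2+O(1)$.

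Given $m$, choose a rational $\rho'\in(0,\rho)$ so small that $H$ and $H'$
have no zero on $\An_\sigma(\rho')$ and $v(H)\leq1$ there. This is possible
because $G_m$ and $G_{m+1}$ are monic integral polynomials, while $o(e)$ and
$t(e)$ approach the boundaries of their discs as $\nu(e)\to0$. Now lemma
\ref{rouche} applies to the annulus $\rho'\leq\nu\leq\rho$, with a $\delta$
that tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{The norm operator}

Put $\rho_0=1/(2Q+2)$ and let $\rho\leq\rho_0$ be rational. By lemma
\ref{annulus}, on $\An_\sigma(\rho)$ we have
\begin{equation}\label{frob}
t(e)-\sigma^Q=(o(e)-\sigma)^Q\,(1+\epsilon(e)),\qquad
v(\epsilon)\geq1-(Q+1)\rho\geq\tfrac12.
\end{equation}
So $t$ is a finite map of degree $Q$ from $\An_\sigma(\rho)$ onto the annulus
$0<v(u'-\sigma^Q)\leq Q\rho$. Since $Q\rho<\frac12$, we may identify the
latter with $\An_{\sigma^Q}(Q\rho)$. For a unit $h$ on $\An_\sigma(\rho)$, we
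denote by $\mathcal{N}h$ its norm under this map. It is a unit on
$\An_{\sigma^Q}(Q\rho)$.

\begin{Lemma}\label{contract}
Let $a>0$ be rational. If $v(h-1)\geq a$ on $\An_\sigma(\rho)$, then
$$
v(\mathcal{N}h-1)\geq\min(Qa,\,a+\tfrac12).
$$
\end{Lemma}

\begin{proof}
Fix a point $u'$ of the image and write $u'-\sigma^Q=c^Q$. Its fibre lies on
the circle $|x|=1$, where $x=(o(e)-\sigma)/c$. By (\ref{frob}) and Weierstrass
preparation, the algebra
$$
R=\OO_\CC\langle x,x^{-1}\rangle/(x^Q(1+\epsilon)-1)
$$
is free of rank $Q$ over $\OO_\CC$. Modulo $\fp^{1/2}$ it is
$(\OO_\CC/\fp^{1/2})[x]/(x-1)^Q$. Hence the characteristic polynomial of any
$y\in R$ is congruent modulo $\fp^{1/2}$ to a polynomial
$(Z-y_0)^Q=Z^Q-y_0^Q$.

The image of $h$ in $R$ is $1+by$ with $v(b)=a$ and $y\in R$. Its norm is
$1+\sum_{i=1}^Qb^is_i$, where the $s_i$ are, up to sign, the coefficients of
the characteristic polynomial of $y$. They are integral, and
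$v(s_i)\geq\frac12$ for $i<Q$.
\end{proof}

It follows that the zeros close to the boundary contribute almost nothing to
a product of principal units.

\begin{Cor}\label{outer}
Let $h$ be a unit on some $\An_\sigma(\rho_1)$, with $v(h-1)\geq a>0$. For
every $M>0$ there is an admissible $\rho\leq\min(\rho_0,\rho_1)$ such that,
for all large $m$,
$$
v\Big(\prod_{\substack{G_m(o(e))=0\\ \nu(e)<\rho}}h(e)\,-1\Big)\geq M.
$$
\end{Cor}

\begin{proof}
We may assume that $a$ is rational. Choose $l$ such that the $l$-th iterate of
the map $x\mapsto\min(Qx,x+\frac12)$ sends $a$ to a number at least $M$. Then
choose $\rho\leq\rho_1$ such that $Q^l\rho\leq\rho_0$ and
$\rho,Q\rho,\dots,Q^l\rho$ are admissible. Applying proposition
\ref{transport} $l$ times, we find
$$
\prod_{\substack{G_m(o(e))=0\\ \nu(e)<\rho}}h(e)\ \sim
\prod_{\substack{G_{m-1}(o(e))=0\\ \nu(e)<Q\rho}}\mathcal{N}h(e)\ \sim\dots\sim
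\prod_{\substack{G_{m-l}(o(e))=0\\ \nu(e)<Q^l\rho}}\mathcal{N}^lh(e),
$$
the products being taken alternately on $\An_\sigma$ and $\An_{\sigma^Q}$. By
lemma \ref{contract}, $v(\mathcal{N}^lh-1)\geq M$.
\end{proof}

\subsection{A local formula}

Let $K'$ be a finite extension of $K$, with ring of integers $\OO'$ and field
of constants $k'\subset\OO'$. A non-zero series $\Phi\in k'((z))$ converges on
the punctured open unit disc and has no zero there. As $G_{2n}(\sigma)\neq0$,
we can make the following definition.

\begin{Def}
For $\sigma\in\Sigma$ and $\Phi\in k'((z))^\times$ we put
$$
P_{n,\sigma}(\Phi)=\prod_{\substack{\eta\in D_\sigma\\ G_{2n}(\eta)=0}}\Phi(\eta-\sigma),
\qquad
R_{n,\sigma}(\Phi)=\frac{P_{n+1,\sigma}(\Phi)}{P_{n,\sigma}(\Phi)}.
$$
\end{Def}

A unit $\theta$ on $\An_\sigma$ which is defined over $K'$ has the form
$cU^\mu\theta_1$, where $c\in K'^\times$, $\mu\in\ZZ$, and $\theta_1$ is a
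unit of $\OO'[[U,V]]/(UV-\fp)$. We call $\mu$ the \textit{order} of $\theta$.
If $v(c)=0$, we say that $\theta$ is \textit{primitive}. It then has a
reduction $\overline\theta$ on the branch $V=0$, and we regard
$\overline\theta$ as an element of $k'((z))^\times$ by means of the
uniformiser $z=u-\sigma$.

\begin{Thm}\label{local}
Let $\theta$ and $\theta'$ be units on $\An_\sigma$ and $\An_{\sigma^Q}$,
defined over $K'$. Suppose that there is a constant $\lambda$ such that,
identically in $e$, $u$ and $u'$,
$$
\theta(e)\,\theta'(\overline e)=\lambda,\qquad
\prod_{o(e)=u}\theta(e)=\lambda^Q,\qquad
\prod_{o(e')=u'}\theta'(e')=\lambda^Q.
$$
Then $\theta$ is primitive, its order is $v(\lambda)$, and
$$
\lambda=\lim_{n\to\infty}R_{n,\sigma}(\overline\theta).
$$
\end{Thm}

The main step is the following lemma, in which we keep these hypotheses.

\begin{Lemma}\label{growth}
Let $\rho$ be admissible. For even $m$, let $a_m$ be the product of the values
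$\theta(e)$ over the zeros of $G_m\circ o$ on $\An_\sigma$ with $\nu(e)<\rho$.
Then $a_{m+2}\sim\lambda a_m$.
\end{Lemma}

\begin{proof}
Put
$$
(\sigma^{(m)},\theta^{(m)},\rho^{(m)})=
\begin{cases}(\sigma,\theta,\rho)&\text{for even }m,\\
(\sigma^Q,\theta',1-\rho)&\text{for odd }m.\end{cases}
$$
The function $G_m\circ o$ has $(Q+1)N_m$ zeros on $\An_{\sigma^{(m)}}$. For
large $m$ none of them lies on the circle $\nu=\rho^{(m)}$. Let $a_m$ and
$b_m$ be the products of the values of $\theta^{(m)}$ over the zeros with
$\nu<\rho^{(m)}$ and with $\nu>\rho^{(m)}$, respectively. Let $n_m$ be the
number of factors of $a_m$. The hypothesis on the norms gives
$$
a_mb_m=\lambda^{QN_m}.
$$
If $e$ runs through the points occurring in $b_m$, then $\overline e$ runs
through the zeros of $G_m\circ t$ on $\An_{\sigma^{(m+1)}}(\rho^{(m+1)})$.
Furthermore $\theta^{(m+1)}(\overline e)=\lambda/\theta^{(m)}(e)$. Proposition
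\ref{transport} therefore shows that $n_{m+1}=(Q+1)N_m-n_m$ for large $m$, and
that
$$
a_{m+1}\sim\lambda^{n_{m+1}}/b_m=\lambda^{N_m-n_m}a_m.
$$
It remains to note that two consecutive exponents add up to
$$
(N_m-n_m)+(N_{m+1}-n_{m+1})=N_{m+1}-QN_m=1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
As $\theta(e)\theta'(\overline e)$ is constant, $\theta$ and $\theta'$ have
the same order $\mu$. Write $v(\theta)=x+\mu\nu$ and $v(\theta')=x'+\mu\nu$
with constants $x,x'$, so that $v(\lambda)=x+x'+\mu$. By lemma
\ref{annulus}(iii), the values of $\nu$ on a fibre of $o$ near the boundary
add up to $Q$. Hence $(Q+1)x+Q\mu=Qv(\lambda)$, i.e.\ $x=Qx'$. By symmetry
$x'=Qx$. Thus $x=x'=0$, which proves the first two assertions.

Put $\Phi=\overline\theta$ and $h(e)=\Phi(o(e)-\sigma)/\theta(e)$. Let
$z_0\in k[[U]]$ be the uniformiser such that $u-\sigma\equiv z_0$ mod $V$. By
the definition of $\Phi$, the quotient $\theta/\Phi(z_0)$ is congruent to $1$
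modulo $V$ and the maximal ideal of $\OO'$. For $\nu\leq\frac14$ we have
$v((u-\sigma)/z_0-1)\geq1-2\nu\geq\frac12$, and therefore also
$v(\Phi(u-\sigma)/\Phi(z_0)-1)\geq\frac12$. So $v(h-1)$ is bounded below by a
positive constant on $\An_\sigma(\frac14)$.

Given $M>0$, choose $\rho$ as in corollary \ref{outer}. By lemma
\ref{annulus}(iii), for large $n$ we have
$$
P_{n,\sigma}(\Phi)=I_n\cdot a_{2n}\cdot J_n,
$$
where
$$
I_n=\prod_{\substack{G_{2n}(\eta)=0\\ v(\eta-\sigma)\geq\rho}}\Phi(\eta-\sigma),
\qquad
J_n=\prod_{\substack{G_{2n}(o(e))=0\\ \nu(e)<\rho}}h(e).
$$
By lemma \ref{limit}, the zeros occurring in $I_n$ converge to the finitely
many zeros of $\Lambda_0$ in the closed disc $v(u-\sigma)\geq\rho$. These are
different from $\sigma$, so $I_n$ has a non-zero limit. Next,
$a_{2n+2}\sim\lambda a_{2n}$ by lemma \ref{growth}. Finally $v(J_n-1)\geq M$
for large $n$. We conclude that
$$
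v\big(R_{n,\sigma}(\Phi)/\lambda-1\big)\geq M
$$
for large $n$. Since $M$ was arbitrary, the theorem follows.
\end{proof}

\section{Periods}

\subsection{Theta functions}

We return to the curves $X=X_0(\fp\nn)$ and $Y=X_0(\nn)$.

\begin{Def}
A theta function on $X$ is a pair $\Theta=(\theta_\infty,\theta_0)$ of
meromorphic functions on $W_\infty$ and $W_0$, defined over a finite extension
of $K$ and with no zeros or poles outside the cusps, such that for every
$s\in S$ the quotient
$$
\lambda_s(\Theta)=\theta_\infty/\theta_0
$$
is constant on $A_s$. Its transform is the theta function
$\Theta^*=(1/(\theta_0\circ\iota),\,1/(\theta_\infty\circ\iota))$.
\end{Def}

We write $m_s(\Theta)$ for the order of $\theta_\infty$ on $A_s$, taken with
respect to a coordinate whose valuation increases with $\nu$. The pull-back of
$\theta_\infty$ to $\An_\sigma$ then has order $w_sm_s(\Theta)$.

A theta function has a norm on $Y$. Indeed, remove a sufficiently large closed
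disc from each supersingular residue disc of $Y$, and call the complement
$Y'$. By theorem \ref{model} and lemma \ref{annulus}(iii), $\pi^{-1}(Y')$ is
the disjoint union of a part of degree $1$ in $W_\infty$ and a part of degree
$Q$ in $W_0$. On $Y'$ we multiply the norm of $\theta_\infty$ from the first
part by the norm of $\theta_0$ from the second. On the residue disc of $s$ we
take $\lambda_s(\Theta)^{-Q}$ times the norm of $\theta_\infty$ from $A_s$.
These functions agree on the overlaps. They define a rational function
$\mathrm{Nm}\,\Theta$ on $Y$, whose divisor is the image of that of $\Theta$
under $\pi$.

\begin{Prop}\label{global}
Suppose that $\mathrm{Nm}\,\Theta=\mathrm{Nm}\,\Theta^*=1$. Let $s\in S$ be
given by $\varphi^\sigma$ and a level structure, and let $\theta$ be the
pull-back of $\theta_\infty$ to $\An_\sigma$. Then $\theta$ is primitive,
$v(\lambda_s(\Theta))=w_sm_s(\Theta)$, and
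$$
\lambda_s(\Theta)=\lim_{n\to\infty}R_{n,\sigma}(\overline\theta).
$$
\end{Prop}

\begin{proof}
The map $e\mapsto\overline e$ covers $\iota$. The constant of $\Theta^*$ on
the annulus $\iota(A_s)$ is again $\lambda_s(\Theta)$. So theorem \ref{local}
applies to $\theta$ and to the pull-back $\theta'$ of
$1/(\theta_0\circ\iota)$.
\end{proof}

\subsection{The main result}

In this section $\nn=1$. Then $Y$ is the $j$-line,
$S=\{\sigma^{q+1}:\sigma\in\Sigma\}\subset k$, and the weights $w_s$ are those
of the introduction. The curve $X=X_0(\fp)$ has two cusps,
$\infty\in W_\infty$ and $0\in W_0$, which are interchanged by $\iota$. In the
usual parameter $\mathbf{t}$ at infinity one has $j=-\mathbf{t}^{1-q}+\dots$
and $\mathbf{t}(\fp z)=\mathbf{t}(z)^Q+\dots$ (see \cite{ge3}). Hence
\begin{equation}\label{cusp}
(j\circ\iota)/j^Q\ \text{ takes the value $1$ at the cusp }\infty.
\end{equation}
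Both components of the special fibre are rational, so $X=\Gamma\backslash\Omega$
is a Mumford curve, and $\Gamma^{\rm ab}=\ZZ[S]^0$ is the first homology group
of the dual graph.

\begin{Lemma}\label{exist}
For $s'\in S$ there is a unique theta function
$\Theta_{s'}=(\theta_\infty,\theta_0)$ such that
\begin{enumerate}
\item[(i)] $m_{s'}(\Theta_{s'})=1$ and $m_s(\Theta_{s'})=0$ for $s\neq s'$,
\item[(ii)] $\theta_\infty/j$ takes the value $1$ at $\infty$, and
$\theta_0\cdot(j\circ\iota)$ takes the value $1$ at $0$.
\end{enumerate}
It satisfies $\mathrm{Nm}\,\Theta_{s'}=\mathrm{Nm}\,\Theta_{s'}^*=1$, and
$\theta_\infty$ reduces to $j-s'$ on the first component.
\end{Lemma}

\begin{proof}
The spaces $W_\infty$ and $W_0$ lift to $\Omega$. Thus a function on $\Omega$
with constant factors of automorphy, whose divisor lies above the cusps, gives
a theta function. Conversely, every theta function arises in this way after
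multiplying $\theta_0$ by a constant. We use the following standard facts
(\cite{md}, \cite[Ch.\ II]{gp}, \cite{vdp}). Every divisor of degree $0$ on
$X$ is the divisor of such a function. For $\alpha\in\Gamma^{\rm ab}$ there is
an invertible one, $u_\alpha$, whose orders $m_s$ are the coefficients of the
cycle $\alpha$. Bounded analytic functions on $\Omega$ are constant.

Take a theta function with divisor $(0)-(\infty)$. Since $W_\infty$ has genus
$0$, its orders $m_s$ add up to $1$. Multiplying by a suitable $u_\alpha$ we
obtain (i), and scaling the two components we obtain (ii). The quotient of two
solutions has neither zeros nor poles, and all its orders vanish. Both of its
components therefore have absolute value $1$, and it comes from a bounded
function on $\Omega$. This proves uniqueness.

The divisor of $\mathrm{Nm}\,\Theta_{s'}$ is trivial, so this function is
constant. We evaluate it as $j\to\infty$. One point of the fibre tends to the
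cusp $\infty$, and there $\theta_\infty=j(1+o(1))$. The other $Q$ points tend
to the cusp $0$. By (\ref{cusp}) they satisfy $j\circ\iota=j^{1/Q}(1+o(1))$,
since $Q$-th roots are unique. Hence $\theta_0=j^{-1/Q}(1+o(1))$ at each of
them, and the constant is $1$. The transform $\Theta_{s'}^*$ also satisfies
(ii), so the same argument applies to it.

Finally, $\theta_\infty/(j-s')$ is a unit on the affinoid
$W_\infty-\bigcup A_s$, with value $1$ at $\infty$. By (i), its reduction is a
rational function on $\PP^1$ without zeros or poles, hence equal to $1$.
\end{proof}

\begin{Def}
The period pairing $\ZZ[S]\times\ZZ[S]\to\CC^\times$ is the bimultiplicative
map with
$$
\langle s,s'\rangle=\lambda_s(\Theta_{s'}).
$$
\end{Def}

For $\alpha=\sum m_{s'}(s')\in\ZZ[S]^0$, the product
$\prod\Theta_{s'}^{m_{s'}}$ is given by $u_\alpha$, up to scaling. So on
$\ZZ[S]^0\times\ZZ[S]^0$ the pairing records the factors of automorphy of the
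$u_\alpha$. In other words, it restricts to the pairing of Manin and Drinfeld
which uniformises the Jacobian of $X_0(\fp)$.

\medskip
Define $\gamma_n\in A[j]$ by $\gamma_n(u^{q+1})=G_{2n}(u)$. By (\ref{hasse})
and Hensel's lemma, there is a unique factorisation into monic polynomials over
$\OO$,
\begin{equation}\label{factor}
\gamma_n=\prod_{s\in S}\gamma_{n,s},\qquad
\gamma_{n,s}\equiv(j-s)^{N_{2n}/w_s}\mod\fp.
\end{equation}
We view the elements of $S$ as constants in $K$. By lemma \ref{limit}, none of
them is a root of $\gamma_n$.

\begin{Thm}\label{main}
For all $s,s'\in S$,
$$
\langle s,s'\rangle=\lim_{n\to\infty}
\left(\frac{\gamma_{n+1,s}(s')}{\gamma_{n,s}(s')}\right)^{w_s}.
$$
\end{Thm}

\begin{proof}
Choose $\sigma\in\Sigma$ with $\sigma^{q+1}=s$. By lemma \ref{exist} and
proposition \ref{global},
$$
\langle s,s'\rangle=\lim_nR_{n,\sigma}(\Phi),\qquad
\Phi(z)=(\sigma+z)^{q+1}-s'.
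$$
The map $u\mapsto u^{q+1}$ from $D_\sigma$ to the residue disc of $s$ has
degree $w_s$. Therefore
$$
P_{n,\sigma}(\Phi)=\prod_{\substack{\eta\in D_\sigma\\ G_{2n}(\eta)=0}}(\eta^{q+1}-s')
=(-1)^{N_{2n}}\gamma_{n,s}(s')^{w_s}.
$$
The sign equals $1$, because $Q+1$ divides $N_{2n}$.
\end{proof}

\begin{Cor}[Oesterl\'e's conjecture for $X_0(\fp)$]\label{oest}
Modulo $1+\fp\OO$ one has
$$
\langle s,s'\rangle\equiv(s-s')^{Q+1}\quad(s\neq s'),\qquad
\langle s,s\rangle\equiv\fp^{w_s}\prod_{r\neq s}(s-r)^{-(Q+1)w_s/w_r}.
$$
Furthermore, with $w=\max_rw_r$, there is the exact relation
$$
\prod_{r\in S}\langle r,s\rangle^{w/w_r}=\fp^w\qquad(s\in S).
$$
\end{Cor}

\begin{proof}
Put $x_n(r,s)=\gamma_{n+1,r}(s)/\gamma_{n,r}(s)\in K^\times$. We have
$N_{2n+2}-N_{2n}=Q^{2n}(Q+1)$. The weight $w_r$ divides $Q+1$, since
$w_r\neq1$ only occurs for odd $d$. For $r\neq s$, (\ref{factor}) thus gives
$$
x_n(r,s)\equiv(s-r)^{Q^{2n}(Q+1)/w_r}=(s-r)^{(Q+1)/w_r}\mod\fp.
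$$
This proves the first formula. If $\sigma^{q+1}=s$, then by lemma \ref{limit}
$$
\prod_{r\in S}x_n(r,s)=\frac{G_{2n+2}(\sigma)}{G_{2n}(\sigma)}\longrightarrow\fp.
$$
Solving for $x_n(s,s)$, we obtain the second formula. Raising to the power
$w$, we obtain the exact relation.
\end{proof}

\noindent\textbf{Remark.}
The normalisations can be checked in the case $\fp=T$, where $S=\{0\}$. The
recursion gives $\gamma_n(0)=\prod_{i=1}^n(T-T^{q^{2i-1}})$, so the theorem
asserts that $\langle0,0\rangle=T^{q+1}$. On the other hand, a point of
$X_0(T)$ is given by a factorisation $\varphi^u_T=(a+\tau)(b+\tau)$ with
$ab=T$. In these terms $\Theta_0=(a^{q+1},b^{-(q+1)})$, and the quotient of
its components is indeed $T^{q+1}$.

\subsection{Tate periods}

Let $\nn$ again be arbitrary. Let $E/F$ be an elliptic curve of conductor
$\fp\nn\infty$ with split multiplicative reduction at $\infty$. Over $K$ it is
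a Tate curve $\mathbb{G}_m/q_E^\ZZ$, and there is a non-constant map $X\to E$
(\cite{dr}, \cite[\S8]{gr}). Since $\overline Y$ is smooth, the spaces
$W_\infty$ and $W_0$ are simply connected for the analytic topology. So the
map lifts to $\mathbb{G}_m$ on each of them. We obtain a theta function
$\Theta_E=(\theta_\infty,\theta_0)$ without zeros or poles, such that
$$
\lambda_s(\Theta_E)\in q_E^\ZZ\qquad\text{for all }s\in S.
$$
Put $m_s=m_s(\Theta_E)$. The divisor $D_E=\sum m_s(s)$ is the usual
supersingular divisor attached to $E$, namely the pull-back of a generator of
the character group of $E$ at $\fp$. It is not zero, for otherwise
$|\theta_\infty|$ and $|\theta_0|$ would be constant and $X\to E$ would not be
surjective. It is the divisor of the reduction of a scalar multiple of
$\theta_\infty$, and it is rational over $k$. We can therefore write
$$
D_E=\mathrm{div}(\Phi),\qquad\Phi\in k(\overline Y)^\times.
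$$
For each $s\in S$ choose a representative $\varphi^\sigma$ with level
structure. Let $\Phi_s\in k((z))$ be the expansion of $\Phi$ at $s$ in
$z=u-\sigma$, and put $R_{n,s}=R_{n,\sigma}(\Phi_s)$.

\begin{Thm}\label{tate}
For all $s,s'\in S$, the integer $w_sm_s-w_{s'}m_{s'}$ is divisible by
$v(q_E)$, and
$$
q_E^{\,(w_sm_s-w_{s'}m_{s'})/v(q_E)}=\lim_{n\to\infty}\frac{R_{n,s}}{R_{n,s'}}.
$$
\end{Thm}

\begin{proof}
The norms $c_1=\mathrm{Nm}\,\Theta_E$ and $c_2=\mathrm{Nm}\,\Theta_E^*$ are
constant. For $\Theta=(a\theta_\infty,b\theta_0)$ with constants $a,b$, we have
$$
\mathrm{Nm}\,\Theta=ab^Qc_1,\qquad \mathrm{Nm}\,\Theta^*=a^{-Q}b^{-1}c_2.
$$
Choose $b$ with $b^{Q^2-1}c_1^Qc_2=1$ and put $a=(b^Qc_1)^{-1}$. Then both
norms are $1$, and proposition \ref{global} applies to $\Theta$. The reduction
of $a\theta_\infty$ has divisor $D_E$, so it equals $c\Phi$ for some $c$ in a
finite extension of $k$. Consequently
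$$
\frac ab\,\lambda_s(\Theta_E)=\lim_{n\to\infty}c^{N_{2n+2}-N_{2n}}R_{n,s},
$$
and this number has valuation $w_sm_s$. We divide by the same identity for
$s'$. The constants cancel, and we find that $R_{n,s}/R_{n,s'}$ converges to
$\lambda_s(\Theta_E)/\lambda_{s'}(\Theta_E)$. This is the power of $q_E$ of
valuation $w_sm_s-w_{s'}m_{s'}$.
\end{proof}

\noindent\textbf{Remark.}
As $D_E$ is non-zero and of degree $0$, there are $s,s'$ with $m_s>0>m_{s'}$.
Theorem \ref{tate} then expresses a positive power of $q_E$ in terms of the
Eisenstein series and a single rational function in characteristic $\fp$.

\begin{thebibliography}{Ge3}

\bibitem[BL]{bl} Betina, A., Lecouturier, E.: On the $p$-adic periods of the
modular curve $X(\Gamma_0(p)\cap\Gamma(2))$, preprint.
\bibitem[Co]{co} Coleman, R.: Division values in local fields, Invent.\ Math.\
53 (1979), 91--116.
\bibitem[Cor]{cor} Cornelissen, G.: Sur les z\'eros des s\'eries d'Eisenstein
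de poids $q^k-1$ pour $\mathrm{GL}_2(\FQ[T])$, C.\ R.\ Acad.\ Sci.\ Paris 321
(1995), 817--820.
\bibitem[dS]{ds} de Shalit, E.: On the $p$-adic periods of $X_0(p)$, Math.\
Ann.\ 303 (1995), 457--472.
\bibitem[Dr]{dr} Drinfeld, V.G.: Elliptic modules, Math.\ USSR-Sbornik 23
(1974), 561--592.
\bibitem[Dw]{dw} Dwork, B.: $p$-adic cycles, Publ.\ Math.\ IH\'ES 37 (1969),
27--115.
\bibitem[Ge1]{ge1} Gekeler, E.-U.: Zur Arithmetik von Drinfeld-Moduln, Math.\
Ann.\ 262 (1983), 167--182.
\bibitem[Ge2]{ge2} Gekeler, E.-U.: \"Uber Drinfeld'sche Modulkurven vom
Hecke-Typ, Compositio Math.\ 57 (1986), 219--236.
\bibitem[Ge3]{ge3} Gekeler, E.-U.: On the coefficients of Drinfeld modular
forms, Invent.\ Math.\ 93 (1988), 667--700.
\bibitem[GR]{gr} Gekeler, E.-U., Reversat, M.: Jacobians of Drinfeld modular
curves, J.\ reine angew.\ Math.\ 476 (1996), 27--93.
\bibitem[GP]{gp} Gerritzen, L., van der Put, M.: \textit{Schottky groups and
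Mumford curves}. Lecture Notes in Math.\ 817, Springer-Verlag, 1980.
\bibitem[GH]{gh} Gross, B., Hopkins, M.: Equivariant vector bundles on the
Lubin--Tate moduli space, Contemp.\ Math.\ 158 (1994), 23--88.
\bibitem[MD]{md} Manin, Yu., Drinfeld, V.G.: Periods of $p$-adic Schottky
groups, J.\ reine angew.\ Math.\ 262/263 (1973), 239--247.
\bibitem[vdP]{vdp} van der Put, M.: Discrete groups, Mumford curves and theta
functions, Ann.\ Fac.\ Sci.\ Toulouse Math.\ (6) 1 (1992), 399--438.

\end{thebibliography}
\end{document}
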